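\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PH}{\mathcal{H}}
\newcommand{\wh}{\widehat{\omega}}
\DeclareMathOperator{\ini}{in}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of the Basis Theorem for\\
Polyharmonic Functions in the Quarter Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nessmann constructed an explicit Schauder basis of the discrete polyharmonic
functions in the quarter plane for non-singular models with small steps and
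zero drift. We give a short proof of this theorem. The initial monomials of his
generating functions run through all monomials exactly once. These functions
therefore form a basis of the space of \emph{all} functions on the quarter
plane, on which the Laplacian acts as a shift, and the polyharmonic functions
of each degree can be read off. The proof needs no prior description of the
harmonic functions, no induction over the spaces of polyharmonic functions, and
no preparation theorem.
\end{abstract}

\section{Introduction and Motivation}

Consider the weighted number of lattice paths of length $n$ which join two given
points and stay in the quarter plane. For large $n$, its leading term depends on
the endpoints through discrete harmonic functions \cite{DW}. For the simple walk
on $\{1,2,\dots\}^2$, for example, the relevant function is $h(i,j)=ij$. Chapon,
Fusy and Raschel \cite{CFR} observed that the further terms of the expansion
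involve \emph{polyharmonic} functions, which are annihilated by a power of the
discrete Laplacian $\triangle$; see also \cite{ENR}. One would therefore like to
know all such functions.

In the continuous setting, Almansi \cite{Almansi} described polyharmonic
functions in terms of harmonic ones. In the discrete quarter plane, Raschel
\cite{Raschel} expressed the positive harmonic function through a conformal
mapping $\omega$. Hoang, Raschel and Tarrago \cite{HRT} and Hoang \cite{Hoang}
obtained all harmonic functions, for classes of walks that may have large
negative steps, by composing conformal mappings with certain polynomials $P_k$.
Nessmann \cite{Nessmann} then defined power series $H_m^k$, $m,k\geq1$, with
\begin{equation}\label{eq:shift}
  \triangle H_1^k=0,\qquad \triangle H_{m+1}^k=H_m^k .
\end{equation}
His main result, the two theorems of \cite[Section~4]{Nessmann}, is that for
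every non-singular model with small steps and zero drift these series are well
defined, and that those with $m\leq n$ form a Schauder basis of the space
$\PH_n$ of polyharmonic functions of degree $n$.

The proof in \cite{Nessmann} has three parts. The harmonic functions are first
classified by their boundary values, along the lines of \cite{HRT}. An induction
on $n$ then replaces the $H_m^k$ by an auxiliary family, corrected by harmonic
functions so that infinite sums converge, and establishes spanning and
uniqueness in $\PH_n$. Finally, the Weierstra\ss{} preparation theorem is used
to divide by the kernel of the walk.

The goal of this article is to prove the same result more simply, by showing that
the $H_m^k$ form a basis of the whole space $\C[[x,y]]$. This is easier than
working inside $\PH_n$, since we no longer need to know which series are
polyharmonic. It is enough to look at the first term of each $H_m^k$, and
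convergence, spanning and uniqueness all follow from one triangular system. By
\eqref{eq:shift}, the kernel of $\triangle^n$ is then spanned by the $H_m^k$ with
$m\leq n$.

The family $H_m^k$ is Nessmann's, and he remarks that his induction shortens
when the sums are known to converge. The polynomials $P_k$, and the use of their
orders of vanishing in the harmonic case, come from \cite{HRT,Hoang}. Ordering
monomials is a standard way to solve partial difference equations \cite{BMP,OP},
and chains such as \eqref{eq:shift} are known in the continuous theory as
normalized systems \cite{Karachik}. What we add is the triangularity of the
entire family in the entire space. The article is organized as follows:
\begin{itemize}
\item Section~\ref{sec:prelim} introduces the models, the kernel and the mapping
$\omega$.
\item Section~\ref{sec:phf} contains the functional equation and a criterion for
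a family to be a basis.
\item Section~\ref{sec:general} states and proves the result
(Thms.~\ref{thm:construct} and~\ref{thm:basis}).
\item Section~\ref{sec:conformal} verifies the background facts on $\omega$, so
that the reader need not take them from the literature.
\item Section~\ref{sec:outlook} mentions some questions which the method leaves
open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

A model is given by transition probabilities $p_{i,j}$ on $\Z^2$. We work under
the hypotheses of \cite{Nessmann}:
\begin{enumerate}[label=(\roman*)]
\item Small steps: $p_{i,j}=0$ unless $(i,j)\in\{-1,0,1\}^2$.
\item Non-singularity: no three consecutive terms of the cyclic list $p_{1,1}$,
$p_{1,0}$, $p_{1,-1}$, $p_{0,-1}$, $p_{-1,-1}$, $p_{-1,0}$, $p_{-1,1}$, $p_{0,1}$
vanish.
\item Zero drift: $\sum ip_{i,j}=\sum jp_{i,j}=0$.
\end{enumerate}
The \emph{kernel} is the polynomial
\begin{equation}
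  K(x,y)=xy\Bigl(\sum_{i,j}p_{i,j}x^{-i}y^{-j}-1\Bigr)
        =\tilde a(y)x^2+\tilde b(y)x+\tilde c(y).
\end{equation}
Its terms of degree at most one are $p_{1,1}+p_{0,1}x+p_{1,0}y$, and by (ii) they
do not all vanish. After exchanging the coordinates if necessary, we are in one
of two cases.
\begin{description}
\item[Case A:] $p_{1,1}\neq0$. Then $K$ is invertible in $\C[[x,y]]$.
\item[Case B:] $p_{1,1}=0$ and $p_{0,1}\neq0$. By the implicit function theorem,
there is a unique convergent series $X=X(y)$ with $X(0)=0$ and $K(X(y),y)=0$.
\end{description}

Next we recall the conformal mapping \cite{FIM,Raschel}. When $y$ lies between a
branch point $y_1\in[-1,1)$ and $1$, the roots $X_\pm(y)$ of $K(\cdot,y)$ are
complex conjugate. They trace a closed curve through $1$ on the Riemann sphere.
Let $\G$ be the domain bounded by this curve which contains the real points just
to the left of $1$, and define $\G'$ likewise with $x$ and $y$ exchanged. The
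function $\omega$ maps $\G$ conformally onto the complement of a half-line, takes
equal values at conjugate boundary points, and tends to infinity at $1$. With the
normalization $\omega(0)=0$, it is unique up to a constant factor. If $X_+$
denotes the root in $\overline{\G}$, then $\wh=\omega\circ X_+$ is a conformal
mapping of $\G'$. We shall use only the following properties.

\begin{definition}\label{def:adm}
A pair $\omega\in\C[[x]]$, $\wh\in\C[[y]]$ is \textbf{admissible} if
$\omega(0)=0$, $\omega'(0)\neq0$, and
\begin{itemize}
\item in Case A, $d_0:=\wh(0)\neq0$ and $\wh'(0)\neq0$;
\item in Case B, $\wh(y)=\omega(X(y))$.
\end{itemize}
\end{definition}

The conformal mappings are analytic at $0$ and form an admissible pair; we check
this in Prop.~\ref{prop:adm}. A simpler admissible pair is $\omega=x$, together
with $\wh=1+y$ in Case A and $\wh=X$ in Case B.

\section{Discrete Polyharmonic Functions}\label{sec:phf}

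We consider functions $h:\Z_{\geq0}^2\to\C$ which vanish on both axes. The
Laplacian $\triangle h$ is again such a function, given for $i,j\geq1$ by
\begin{equation}
  \triangle h(i,j)=\sum_{u,v}p_{u,v}\,h(i+u,j+v)-h(i,j).
\end{equation}

\begin{definition}
The function $h$ is \textbf{polyharmonic of degree $n$} if $\triangle^nh=0$. The
space of these functions is denoted by $\PH_n$.
\end{definition}

We identify $h$ with the formal series
$H(x,y)=\sum_{i,j\geq1}h(i,j)x^{i-1}y^{j-1}$, so that $\triangle$ acts on
$\C[[x,y]]$. The usual functional equation will be needed in the following form.

\begin{lemma}\label{lem:FE}
If $H,G\in\C[[x,y]]$ satisfy $KH=xyG+A(x)+B(y)$ for some univariate series $A$
and $B$, then $\triangle H=G$.
\end{lemma}

\begin{proof}
For $i,j\geq1$, the coefficient of $x^iy^j$ is $\triangle h(i,j)$ on the left and
$[x^{i-1}y^{j-1}]G$ on the right.
\end{proof}

An infinite sum of series \emph{converges} if each monomial occurs in only
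finitely many of its terms. A family is a \emph{Schauder basis} of a subspace of
$\C[[x,y]]$ if all its linear combinations, finite or infinite, converge, and if
they give every element of the subspace exactly once and nothing else. Since
each value of $\triangle h$ involves at most nine values of $h$, we may apply
$\triangle$ to a convergent sum term by term.

Order the monomials by total degree, and then by their degree in $y$:
\begin{equation}
  1\prec x\prec y\prec x^2\prec xy\prec y^2\prec x^3\prec\cdots .
\end{equation}
The \emph{initial monomial} $\ini F$ of a series $F\neq0$ is the first monomial
with a non-zero coefficient in $F$. The order is preserved by multiplication
with a monomial, so $\ini(FG)=\ini F\cdot\ini G$. Note that $\ini K=1$ in Case A
and $\ini K=x$ in Case B.

\begin{lemma}\label{lem:triangular}
A family of series in which every monomial occurs exactly once as an initial
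monomial is a Schauder basis of $\C[[x,y]]$.
\end{lemma}

\begin{proof}
Write the family as $F_0,F_1,\dots$, where $\ini F_r=\mu_r$ and
$\mu_0\prec\mu_1\prec\cdots$ is the list of all monomials. The coefficient of
$\mu_r$ in $\sum_la_lF_l$ is the finite sum
$a_r[\mu_r]F_r+\sum_{l<r}a_l[\mu_r]F_l$. As $[\mu_r]F_r\neq0$, any prescribed
coefficients are attained by exactly one sequence $a_0,a_1,\dots$.
\end{proof}

\section{A general solution}\label{sec:general}

The construction consists of repeated division by the kernel. For
$F\in\C[[x,y]]$, let
\begin{equation}
  \D F=\frac{F(x,y)}{K(x,y)}\quad\text{in Case A},\qquad
  \D F=\frac{F(x,y)-F(X(y),y)}{K(x,y)}\quad\text{in Case B}.
\end{equation}

\begin{lemma}\label{lem:division}
The quotient $\D F$ is a power series, and it is analytic at the origin if $F$
is. If $x$ divides $\ini F$, then $\ini\D F=\ini F/\ini K$.
\end{lemma}

\begin{proof}
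In Case A this is clear, since $K(0,0)\neq0$. In Case B we have
\[
  K=K(x,y)-K(X,y)=(x-X)\bigl(\tilde b+\tilde a\cdot(x+X)\bigr),
\]
and the last factor has constant term $p_{0,1}\neq0$. So $\D F$ is a unit times
\[
  \frac{F(x,y)-F(X,y)}{x-X}=\int_0^1(\partial_xF)\bigl(X+t(x-X),y\bigr)\,dt .
\]
Since $X(0)=0$, the right-hand side, integrated coefficientwise, is a power
series, and it is analytic if $F$ is.

Now let $\ini F$ have degree $d$ and be divisible by $x$, so that
$\ini F\prec y^d$. The series $F(X(y),y)$ contains only monomials $y^j$ with
$j\geq d$. Subtracting it from $F$ does not change the initial monomial, and hence
$\ini K\cdot\ini\D F=\ini F$.
\end{proof}

For $k\geq1$, define the polynomials
\begin{equation}
  P_k(z)=z^{\lceil k/2\rceil}(z-d_0)^{\lfloor k/2\rfloor}\quad\text{in Case A},
  \qquad P_k(z)=z^k\quad\text{in Case B}.
\end{equation}

\begin{theorem}\label{thm:construct}
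Let $(\omega,\wh)$ be the conformal mappings, or any other admissible pair. Then
\begin{equation}\label{eq:defH}
  H_1^k=\frac{P_k(\omega(x))-P_k(\wh(y))}{K(x,y)},\qquad
  H_{m+1}^k=\D\bigl(xyH_m^k\bigr)\qquad(m,k\geq1)
\end{equation}
are power series, which are analytic at the origin if $\omega$ and $\wh$ are.
They satisfy $\triangle H_1^k=0$ and $\triangle H_{m+1}^k=H_m^k$. In particular,
$H_m^k\in\PH_m$.
\end{theorem}

\begin{proof}
We have $H_1^k=\D\bigl(P_k(\omega)-P_k(\wh)\bigr)$ in Case A and
$H_1^k=\D(\omega^k)$ in Case B, so the first claim follows from
Lemma~\ref{lem:division}. Both $KH_1^k$ and $KH_{m+1}^k-xyH_m^k$ have the form
$A(x)+B(y)$, so the second follows from Lemma~\ref{lem:FE}.
\end{proof}

\begin{theorem}\label{thm:basis}
The series $(H_m^k)_{m,k\geq1}$ form a Schauder basis of $\C[[x,y]]$. For each
$n$, those with $m\leq n$ form a Schauder basis of $\PH_n$. Thus every
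polyharmonic function of degree $n$ has a unique expansion
\begin{equation}
  \sum_{m=1}^n\sum_{k\geq1}a_{m,k}H_m^k ,
\end{equation}
and every choice of the $a_{m,k}\in\C$ occurs.
\end{theorem}

\begin{proof}
We compute the initial monomials with Lemma~\ref{lem:division}.

In Case B, we have $\ini(\omega^k)=x^k$ and $\ini K=x$. Hence
$\ini H_1^k=x^{k-1}$, and each step of the recursion multiplies the initial
monomial by $y$. This gives
\[
  \ini H_m^k=x^{k-1}y^{m-1}.
\]

In Case A, the series $\omega$, $\omega-d_0$, $\wh$, $\wh-d_0$ have initial
monomials $x$, $1$, $1$, $y$. Hence $\ini P_k(\omega)=x^{\lceil k/2\rceil}$ and
$\ini P_k(\wh)=y^{\lfloor k/2\rfloor}$. As $\ini K=1$, the earlier of these two is
$\ini H_1^k$, and each step of the recursion multiplies it by $xy$. This gives
\[
  \ini H_m^{2l}=(xy)^{m-1}x^l\quad(l\geq1),\qquad
  \ini H_m^{2l+1}=(xy)^{m-1}y^l\quad(l\geq0).
\]

In both cases every monomial occurs exactly once (see Fig.~\ref{fig:grid}). By
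Lemma~\ref{lem:triangular}, every series has a unique expansion
$H=\sum_{m,k\geq1}a_{m,k}H_m^k$. By Thm.~\ref{thm:construct},
\[
  \triangle^nH=\sum_{m,k\geq1}a_{m+n,k}H_m^k ,
\]
and by uniqueness this is zero if and only if $a_{m,k}=0$ for all $m>n$ and all
$k$.
\end{proof}

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
y^2&H_1^5&H_2^3&H_3^1\\
y  &H_1^3&H_2^1&H_2^2\\
1  &H_1^1&H_1^2&H_1^4\\ \hline
   &1&x&x^2
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
y^2&H_3^1&H_3^2&H_3^3\\
y  &H_2^1&H_2^2&H_2^3\\
1  &H_1^1&H_1^2&H_1^3\\ \hline
   &1&x&x^2
\end{array}
\]
\caption{Each $H_m^k$ placed at its initial monomial, in Case A (left) and Case B
(right). The Laplacian moves an entry one step south-west, respectively south.}
\label{fig:grid}
\end{figure}

\noindent\textbf{Remarks:}
\begin{itemize}
\item For the conformal mappings, \eqref{eq:defH} is the family of
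\cite[Section~4]{Nessmann}, except that the recursion in Case B is printed there
with the opposite sign. With $K$ as above, Lemma~\ref{lem:FE} dictates our sign.
The factor $(-1)^{m-1}$ between the two versions does not affect the basis
property.
\item The case $n=1$ is the description of all harmonic functions, which is here
a consequence rather than an ingredient. We also obtain
$\PH_n\cong(\PH_1)^n\cong\C[[z]]^n$. If $\omega$ and $\wh$ are real, then real
functions have real coefficients $a_{m,k}$.
\item Given an admissible pair, the proofs use only that the steps are small and
that $p_{1,1}$ or $p_{0,1}$ is non-zero. With $\omega=x$, they therefore apply to
models with drift and to singular models with such a step. Replacing $p_{0,0}$ by
$p_{0,0}+1-t$, they also apply to $t$-polyharmonic functions. These extensions
are among the questions raised at the end of \cite{Nessmann}.
\end{itemize}

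\subsection{Example: the simple walk}

The simple walk, with weight $\frac14$ on each of
$\uparrow,\rightarrow,\downarrow,\leftarrow$, belongs to Case B. We have
\[
  \omega(x)=\frac{x}{(1-x)^2},\qquad
  K=\tfrac14(1-x)^2(1-y)^2\bigl(\omega(x)+\omega(y)\bigr),
\]
so $\omega(X)=-\omega(y)$. The recursion gives
$H_m^1=4^my^{m-1}(1-x)^{-2}(1-y)^{-2m}$, whose initial monomial is $y^{m-1}$. The
first two functions are $4ij$ and $16\,i\binom{j+1}{3}$, and the Laplacian of the
second is indeed the first.

\section{The conformal mapping}\label{sec:conformal}

In \cite{Nessmann}, the behaviour of $\omega$ and $\wh$ at $0$ is quoted from the
literature. We verify it directly, using a form of the known parametrization of
the kernel curve \cite{FIM,FR}. This serves only to show that the pair used in
\cite{Nessmann} is one of those covered by Section~\ref{sec:general}.

\begin{proposition}\label{prop:adm}
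The conformal mappings $\omega$ and $\wh$ are analytic at $0$ and form an
admissible pair.
\end{proposition}

\begin{proof}
Let $(I,J)$ be a random step, with $\sigma_{11}=\E I^2$, $\sigma_{12}=\E IJ$ and
$\sigma_{22}=\E J^2$. By (ii) the steps do not lie on a line through $0$, so
$\cos\theta=-\sigma_{12}/\sqrt{\sigma_{11}\sigma_{22}}$ defines an angle
$\theta\in(0,\pi)$.

\smallskip\noindent\emph{A formula for $\omega$.}
Put $\xi=\frac{1+x}{1-x}$ and $\eta=\frac{1+y}{1-y}$. The identity
$(\xi+1)^2x^{1-I}=\xi^2-1+2I(\xi+I)$, its analogue for $y$, and (iii) give
\[
  \tfrac12(\xi+1)^2(\eta+1)^2K
  =\sigma_{22}(\xi^2-1)+\sigma_{11}(\eta^2-1)+2\,\E\bigl[IJ(\xi+I)(\eta+J)\bigr].
\]
The right-hand side has the positive definite quadratic part
$\sigma_{22}\xi^2+2\sigma_{12}\xi\eta+\sigma_{11}\eta^2$, and it is at most $0$ at
$\xi=\eta=0$. Hence there are increasing real affine functions $\alpha$ of $\xi$
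and $\beta$ of $\eta$ in which the curve $K=0$ reads
\begin{equation}\label{eq:conic}
  \alpha^2-2\alpha\beta\cos\theta+\beta^2=4\varepsilon\sin^2\theta,
  \qquad\varepsilon\in\{0,1\}.
\end{equation}
Let $\zeta(s)=s+\varepsilon/s$. For $\beta=\zeta(t)$, the roots of
\eqref{eq:conic} are $\alpha=\zeta(te^{\pm\mathrm{i}\theta})$. The segment
$[y_1,1)$ corresponds to $\beta\geq2\varepsilon$. So $\G$ in the coordinate
$\alpha$, and by symmetry $\G'$ in the coordinate $\beta$, become
\[
  \Omega=\{\zeta(s):s\neq0,\ |\arg s|<\theta\}.
\]
The map $s\mapsto s^{\pi/\theta}$ sends the sector $|\arg s|<\theta$ bijectively
onto $\C\setminus(-\infty,0]$ and commutes with $s\mapsto1/s$. Therefore
$W(\zeta(s))=\zeta(s^{\pi/\theta})$ defines a conformal mapping $W$ of $\Omega$
onto $\C\setminus(-\infty,-2\varepsilon]$, with equal values at conjugate boundary
points. Since $(te^{\pm\mathrm{i}\theta})^{\pi/\theta}=-t^{\pi/\theta}$, we have,
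up to one and the same affine map,
\[
  \omega(x)=W(\alpha),\qquad \wh(y)=-W(\beta).
\]

\smallskip\noindent\emph{The origin lies in $\G$.}
We have $\Omega\cap\R=(2\varepsilon\cos\theta,\infty)$, and $\alpha$ increases to
$\infty$ as $x$ runs through $[0,1)$. If $0\notin\G$, then
$\alpha=2\varepsilon\cos\theta$ at some $x_*\in[0,1)$. This is the double root of
\eqref{eq:conic} at $\beta=2\varepsilon$, so
\[
  K(x,y_1)=\tilde a(y_1)(x-x_*)^2 .
\]
Here $\tilde a(y_1)>0$, because $K(1,y_1)=\frac12\sigma_{22}(1-y_1)^2>0$. Thus
$\tilde b(y_1)\leq0$, and since $\tilde b(y)=p_{0,1}-(1-p_{0,0})y+p_{0,-1}y^2$, we
must have $y_1\geq0$. But $K>0$ on $[0,1)^2\setminus\{(0,0)\}$. In the interior
this is Jensen's inequality together with (iii), and on the two edges $K$ is a
non-zero polynomial with non-negative coefficients. So $x_*=y_1=0$, which gives
$p_{1,1}=p_{0,1}=0$, a contradiction.

Hence $\omega$ is analytic at $0$ with $\omega'(0)\neq0$. In Case B it follows that
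$X_+=X$ near $0$, and we are done. In Case A the same argument gives $0\in\G'$, so
$\wh$ is analytic at $0$ with $\wh'(0)\neq0$.

\smallskip\noindent\emph{In Case A, $d_0\neq0$.}
Write the values of $\alpha$ and $\beta$ at $x=y=0$ as $\zeta(s)$ and $\zeta(t)$,
with $s,t$ in the sector. If $\wh(0)=\omega(0)$, then
$\zeta(s^{\pi/\theta})=-\zeta(t^{\pi/\theta})$. After replacing $t$ by $1/t$ if
necessary (when $\varepsilon=1$), we get $s^{\pi/\theta}=-t^{\pi/\theta}$, that is,
$s=te^{\pm\mathrm{i}\theta}$. Then \eqref{eq:conic} holds at $x=y=0$, which
contradicts $K(0,0)\neq0$.
\end{proof}

\section{Outlook/Open Questions}\label{sec:outlook}

\begin{itemize}
\item The proof of Thm.~\ref{thm:basis} takes place at $x=y=0$, whereas
polynomial growth and scaling limits are governed by $x=y=1$. It has no bearing
on the separate results of \cite{Nessmann} about decoupling functions and
convergence to continuous polyharmonic functions, which we have not reproved. It
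would be interesting to have an equally short triangular argument at $(1,1)$.
\item The coefficients $a_{m,k}$ of a given function can be computed one at a
time, as in Lemma~\ref{lem:triangular}. One may ask whether they have a closed
form for the polyharmonic functions that occur in path counting.
\end{itemize}

\end{document}
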